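\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coh}{{\operatorname{coh}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\lra}{\longrightarrow}

\newenvironment{thm}[1]{\par\smallskip\textsf{#1.}\slshape}{\par\smallskip}
\newcommand{\pr}[1]{\par\textit{#1}:}
\newcommand{\Qed}{\qed\par\smallskip}

\begin{document}
\title[A short proof of Positselski's theorem]
{A short proof of Positselski's theorem\\
 on strictly exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a connected smooth projective variety of dimension $d$ over
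an arbitrary field $\Bbbk$, with canonical bundle $\om$.
Put $\cD=\cD^b_\coh(X)$, and write $\Hom^s(U,V)$ for $\Hom(U,V[s])$ and
$\Hom^\bullet(U,V)$ for the sum of these spaces.
Objects $E_1,\dots,E_n$ of $\cD$ form an \emph{exceptional collection}
if $\Hom^\bullet(E_i,E_i)=\Bbbk$ for all $i$ and
$\Hom^\bullet(E_j,E_i)=0$ whenever $j>i$.
The collection is \emph{strictly exceptional}, or strong, if all the
spaces $\Hom^\bullet(E_i,E_j)$ lie in degree zero.
It is \emph{full} if it generates $\cD$ under shifts and cones.

The length of a full exceptional collection is $\rk K_0(X)$, which is
at least $d+1$.
Collections of length exactly $d+1$, such as those on projective
spaces, were studied by A.~Bondal~\cite{Bon} and by Bondal and
A.~Polishchuk~\cite{BP}.
Bondal showed that such a collection is strictly exceptional if it
consists of sheaves.
L.~Positselski~\cite{Pos} proved the following strong converse.

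\begin{thm}{Theorem}
Assume that $n=\rk K_0(X)=d+1$, and let $E_1,\dots,E_n$ be a full
strictly exceptional collection in $\cD$.
Then there is one integer $a$ such that all the objects $E_i[a]$ are
locally free sheaves.
\end{thm}

Later papers, such as \cite{Pol,GKMS}, refer to~\cite{Pos} for this
result, and we know of no other proof in arbitrary dimension.
Set $T=E_1\oplus\dots\oplus E_n$.
The argument of~\cite{Pos} begins with a vanishing theorem
from~\cite{BP}, obtained by means of helices and of modules over the
endomorphism algebra of $T$:
\begin{equation}\label{van}
 \Hom^s(T,T\ot\om^{-N})=0\qquad\text{for all $s>0$ and $N\ge0$.}
\end{equation}
It goes on to prove that $X$ is Fano, so that Serre's vanishing theorem
and the hypercohomology spectral sequence turn \eqref{van} into a bound
on the complexes $R\mathcal Hom(E_i,E_j)$.
A local criterion, which rests on the K\"unneth spectral sequence and
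an analysis of supports, then shows that each $E_i$ is a shifted
bundle.
Finally, the shifts are compared.

Here we pass from \eqref{van} directly to the fibres of $T$.
The structure sheaf $\cO_x$ of a closed point is a direct summand of a
finite complex, placed in degrees $\le0$, of sums of powers of $\om$.
Twisting does not change $\cO_x$, so all the exponents can be made
negative, no matter which of $\om$ and $\om^{-1}$ is ample.
Hence \eqref{van} remains true with $\cO_x$ in place of $\om^{-N}$.
This says that the fibre of $T$ at $x$, a graded vector space, has no
endomorphisms of positive degree.
So it lies in a single degree, and the Theorem follows.

Two ingredients of~\cite{Pos} remain: the vanishing \eqref{van}, and
the proportionality of $\om$ to an ample class.
We prove both from scratch, without helices or module categories.
The Fano step, Serre vanishing, both spectral sequences, the analysis
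of supports and the comparison of shifts are not needed.
Two facts that are established along the way in~\cite{Pos} now follow
at the end.

\begin{thm}{Corollary}
Under the hypotheses of the Theorem, $\om^{-1}$ is ample, and
$\Hom^s(E_i,E_j\ot\om^{-N})=0$ for all $i$, $j$, all $s\ne0$ and all
$N\ge0$.
\end{thm}

The individual tools are known; our contribution is the shortcut that
they give together.
The cones used to prove \eqref{van} are the usual left
mutations~\cite{Bon}, and a proof of \eqref{van} by direct calculation
was already given in~\cite{BP}.
Splitting a sheaf off a truncated resolution is a standard device, which
we take from D.~Orlov \cite[proof of Theorem~4]{Or}.
The invariance of $\cO_x$ under twisting underlies the reconstruction
theorem of Bondal and Orlov~\cite{BO}.
For related uses of ample twists in the study of $t$-structures, see
\cite{AP} and \cite[\S3]{Xu}.

\section{Reduction to a Single Point}

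From now on the hypotheses of the Theorem are in force.
If $d=0$, then $X$ is the spectrum of a field and both statements are
clear, so we assume $d>0$.
All tensor products are derived.
Serre duality reads $\Hom^s(U,V\ot\om)=\Hom^{d-s}(V,U)^*$.
Consider the class of objects
\[
 \cA=\{\,U\in\cD\mid \Hom^s(T,U)=0\text{ for all }s>0\,\}.
\]
It contains $T$, and it is closed under extensions, direct summands and
the shift~$[1]$.
The vanishing \eqref{van} follows by applying the next statement $N$
times to $T$.

\begin{thm}{Proposition}
If $U\in\cA$, then $U\ot\om^{-1}\in\cA$.
\end{thm}

\pr{Proof}
It suffices to show that $T\ot\om$ is an iterated extension of objects
$E_i[-p]$ with $p\ge0$.
Indeed, for $s>0$ we have $\Hom^s(E_i[-p],U)=\Hom^{s+p}(E_i,U)=0$, and
it will follow that $\Hom^s(T,U\ot\om^{-1})=\Hom^s(T\ot\om,U)=0$.

Put $V_n=T\ot\om$.
For $i=n,\dots,1$, let $V_{i-1}$ be the cone of the evaluation map
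\[
 W_i=\bigoplus\nolimits_p\Hom^p(E_i,V_i)\ot_\Bbbk E_i[-p]\lra V_i .
\]
We claim that
\[
 \text{(a)}\ \Hom^\bullet(E_j,V_i)=0\ \text{ for }j>i,\qquad
 \text{(b)}\ \Hom^s(T,V_i)=0\ \text{ for }s<i-1.
\]
For $i=n$, (a) is empty, and (b) holds because
$\Hom^s(T,T\ot\om)=\Hom^{d-s}(T,T)^*$ and $d=n-1$.
Suppose that both hold for $V_i$.
The evaluation map induces an isomorphism on $\Hom^\bullet(E_i,-)$,
while for $j>i$ the functor $\Hom^\bullet(E_j,-)$ kills both $W_i$
and $V_i$.
This gives (a) for $V_{i-1}$.
By (b), only the shifts with $p\ge i-1$ occur in $W_i$.
Since the collection is strictly exceptional, $\Hom^s(T,W_i)=0$ for
$s<i-1$, and the exact sequence
\[
 \Hom^s(T,V_i)\lra\Hom^s(T,V_{i-1})\lra\Hom^{s+1}(T,W_i)
\]
gives (b) for $V_{i-1}$.

By (a) and fullness, $V_0=0$.
Thus $T\ot\om$ is an iterated extension of $W_1,\dots,W_n$, and each
$W_i$ is a sum of objects $E_i[-p]$ with $p\ge i-1\ge0$.
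\Qed

The second ingredient is proved in Section~3.

\begin{thm}{Point Lemma}
For every closed point $x\in X$, the sheaf $\cO_x$ is a direct summand
in $\cD$ of a complex $P=(P^{-d}\to\dots\to P^0)$ whose terms are
finite direct sums of line bundles $\om^{-N}$ with $N\ge0$.
\end{thm}

\pr{Proof of Theorem}
Fix a closed point $\iota\colon\Spec\Bbbk(x)\to X$, and take $P$ as in
the Point Lemma.
The object $T\ot P$ is an iterated extension of the objects
$T\ot P^{-j}[j]$, $0\le j\le d$, which lie in $\cA$ by \eqref{van}.
So $T\ot P$ lies in $\cA$, and so does its direct summand $T\ot\cO_x$.

Let $T|_x=L\iota^*T$ be the derived fibre, regarded as a graded vector
space over $\Bbbk(x)$.
Since $T\ot\cO_x=\iota_*(T|_x)$, adjunction gives
\[
 \Hom^s_{\Bbbk(x)}(T|_x,T|_x)=\Hom^s(T,T\ot\cO_x)=0
 \qquad\text{for }s>0.
\]
A graded vector space with two nonzero components has a nonzero
endomorphism of positive degree.
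Hence $T|_x$ has at most one nonzero component.

Near $x$, represent $T$ by a bounded complex of free modules of finite
rank whose differentials vanish at $x$.
(Start with any bounded free complex representing it; as long as some
matrix entry is nonzero at $x$, shrink the neighbourhood and split off
a contractible summand $\cO\to\cO$.)
The ranks of the terms are the dimensions of the components of $T|_x$,
so at most one term is nonzero.
Thus all cohomology sheaves of $T$ are locally free, and at each closed
point at most one of them is nonzero.
As $X$ is connected, $T[a]$ is a locally free sheaf for a single
integer $a$.
The same then holds for its direct summands $E_i[a]$.
\Qed

\pr{Proof of Corollary}
We may now assume that $T$ is a nonzero vector bundle.
The asserted vanishing is then automatic for $s<0$, and it is
\eqref{van} for $s>0$.
For $m\ge1$, the space $\Hom(T,T\ot\om^m)$ is dual to
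$\Hom^d(T,T\ot\om^{1-m})=0$, so $\om^m$ has no nonzero sections.
Hence $\om$ is not ample, and $\om^{-1}$ is ample by the Lemma below.
\Qed

\section{The Proof of the Point Lemma}

The following dichotomy is known; compare \cite[\S2]{Pos} and, over the
complex numbers, \cite[\S2]{GKMS}.

\begin{thm}{Lemma}
One of the line bundles $\om$, $\om^{-1}$ is ample.
\end{thm}

\pr{Proof}
Let $\cO(1)$ be ample.
The Hilbert polynomial $h(t)=\chi(\cO(t))$ has degree $d$, so its
successive differences have degrees $d-1,\dots,0$, and the polynomials
$h(t),\dots,h(t+d)$ are linearly independent over $\Q$.
Therefore the classes $[\cO],\dots,[\cO(d)]$ are independent in
$K_0(X)$.\footnote{Applied to each component, this count shows that the
hypothesis $\rk K_0(X)=\dim X+1$ already forces $X$ to be connected.}
This group has rank $d+1$, so $m[\om]=\sum_i c_i[\cO(i)]$ for some
integers $m>0$ and $c_i$.
The determinant homomorphism $K_0(X)\to\Pic X$ now gives
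$\om^m\cong\cO(r)$ for some $r\in\Z$.

If $r$ were zero, then $\om\cong\om^{-(m-1)}$, and \eqref{van} would
give $\Hom^d(T,T\ot\om)=0$.
But this space is dual to $\Hom(T,T)\ne0$.
So $r\ne0$, as required.
\Qed

\pr{Proof of Point Lemma}
By the Lemma, every coherent sheaf is a quotient of a finite direct sum
of integer powers of $\om$.
Hence there is an exact sequence of coherent sheaves
\[
 0\lra F\lra P^{-d}\lra\cdots\lra P^0\lra\cO_x\lra0
\]
in which every $P^{-j}$ is such a sum.
It gives an exact triangle
\[
 F[d]\lra P\lra\cO_x\lra F[d+1].
\]
The last arrow is zero, because $\Hom^{d+1}(\cO_x,F)$ is dual to
$\Hom^{-1}(F,\cO_x\ot\om)=0$.
So $\cO_x$ is a direct summand of $P$.
Since $\cO_x\ot\om^{-M}\cong\cO_x$, it is also a direct summand of
$P\ot\om^{-M}$ for every $M$.
For large $M$, only negative powers of $\om$ occur in this complex.
\Qed

\end{document}
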